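# A short proof that quasi-hereditary monomial algebras have a Reedy decomposition and a unique exact Borel subalgebra spanned by paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodriguez Rasmussen proved that every quasi-hereditary monomial algebra $A$ has a Reedy decomposition $A\cong C\otimes_L B$, where $B$ is the unique exact Borel subalgebra spanned by paths and $C$ is the unique $\Delta$-subalgebra spanned by paths. We prove this directly from the definitions, by cutting each path at its greatest vertex and counting dimensions twice. The proof works over any field, allows oriented cycles, and quotes no theorem about quasi-hereditary algebras, exact Borel subalgebras or Reedy algebras.

## 1. Previous proofs and what is new

The theorem, stated precisely in Section 2, is the main result of Rodriguez Rasmussen [RR, Theorems 3.6 and 3.7, Proposition 4.4, Corollary 4.5]. The proof given there is, to my knowledge, the only complete one in the literature. It has three parts.

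- **Existence.** The algebra $B$ is defined by generators, the "right-minimal direction-preserving paths", and two inductive lemmas identify their products. The costandard modules of $A$ are then restricted to $B$ in order to apply König's criterion [K1, Theorem A], whose proof has to be carried over to arbitrary fields.
- **Decomposition.** This is deduced from the quasi-heredity of $A^{\mathrm{op}}$ and König's decomposition theorem [K2, Theorem 4.1].
- **Uniqueness.** A competing subalgebra $D$ is shown to contain $B$. An exchange lemma for projective modules then decomposes $A_D$ into summands generated by paths, and the resulting complement of $D$ is analysed [RR, 4.1–4.4]. An alternative using the methods of [RR2] is mentioned but not carried out.

For quivers without oriented cycles, [RR, Remark 3.9] indicates a second route to existence and the decomposition. It combines the Green–Schroll criterion [GS, Theorem 3.10] with the Dalezios–Šťovíček theorem on Reedy algebras [DS], and it does not address uniqueness. Conde, Dalezios and Koenig [CDK, §4] remark, without details, that the decomposition can be checked directly once the two subalgebras are constructed.

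**What is new** here is the proof. We establish the decomposition first, for all quivers, and read off the rest from it.

| Ingredient in [RR] | Replacement |
|---|---|
| Generators of $B$ and two lemmas on their products | An explicit basis |
| König's decomposition theorem, or the Green–Schroll criterion | Right exactness of one tensor functor (Step 1) |
| Costandard modules and König's criterion, or the Dalezios–Šťovíček theorem | The identity $A\otimes_B-\cong C\otimes_L-$ (Step 2) |
| Exchange lemma, decomposition of $A_D$, analysis of the complement | One dimension formula (Step 3) |
| Quasi-heredity of $A^{\mathrm{op}}$ | Not needed as an input (Step 4) |

**Credit for ideas.** The bases we use as definitions appear as a consequence in [RR, Corollary 3.8]. The first half of Step 3 is a streamlined form of [RR, Lemma 3.3]. The inequality in Step 1 is the elementary half of Bernstein–Gelfand–Gelfand reciprocity (see [CPS, Theorem 3.11]). Cipriani and Woolf [CW, §6] used full reciprocity and path counting to reprove the Green–Schroll criterion. Deducing exactness from a triangular decomposition is standard [K2, DS], and numerical constraints on exact Borel subalgebras are studied in [C]. None of these results is assumed below.

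## 2. Definitions and statement

Let $k$ be any field. Modules are finite-dimensional left modules, and subalgebras contain $1$. Let $A=kQ/I$, where $Q$ is a finite quiver with vertices $1,\dots,n$ and $I$ is an admissible ideal generated by paths. As in [RR, §§2–4], the vertices carry their natural order. Section 4 shows that the same proof covers partial orders.

From now on, a *path* means a path of $Q$ that is not in $I$. This includes the trivial paths $e_1,\dots,e_n$, whose span is denoted by $L$. The product $qp$ means "first $p$, then $q$". The paths form a basis of $A$, the product of two paths is their concatenation or zero, and every segment of a path is a path.

Let $J_i$ be the ideal generated by the $e_j$ with $j\not\le i$. It is spanned by the paths that visit such a vertex $j$. The *standard modules* are
$$\Delta_i=Ae_i/J_ie_i .$$
The algebra $A$ is *quasi-hereditary* if

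- **(Q1)** $\operatorname{End}_A(\Delta_i)\cong k$ for all $i$;
- **(Q2)** the module $A$ has a filtration whose factors are standard modules.

A subalgebra $D\subseteq A$ is an *exact Borel subalgebra* if its simple modules can be labelled $S_1,\dots,S_n$ so that

- **(B1)** the functor $A\otimes_D-$ is exact;
- **(B2)** $A\otimes_DS_i\cong\Delta_i$ for all $i$;
- **(B3)** $\operatorname{End}_D(S_i)\cong k$, as for the simple $A$-modules;
- **(B4)** $\operatorname{Ext}^1_D(S_i,S_j)\ne0$ implies $i<j$.

It is a *$\Delta$-subalgebra* if $D^{\mathrm{op}}$ is an exact Borel subalgebra of $A^{\mathrm{op}}$, as in [CDK, §2] and [RR, §2]. In [RR], condition (B4) is written with $i\le j$. We prove existence with the strict inequality and uniqueness without using (B4), so both versions are covered.

Two subalgebras $C,B\supseteq L$ form a *Reedy decomposition* of $A$ if

- **(R1)** $e_iBe_i=e_iCe_i=ke_i$, and $e_jBe_i=0=e_iCe_j$ unless $i\le j$;
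- **(R2)** the multiplication map $C\otimes_LB\to A$ is bijective.

This is [CDK, Definition 3.1], with a degree function that reverses the order.

Call the greatest vertex visited by a path its *peak*. Put
$$\mathcal B_i=\{\text{paths with peak } i \text{ that end at } i\},\qquad
\mathcal C_i=\{\text{paths with peak } i \text{ that start at } i\}.$$
Let $B$ be the span of $\bigcup_i\mathcal B_i$, and let $C$ be the span of $\bigcup_i\mathcal C_i$. By the description of $J_i$, the set $\mathcal C_i$ gives a basis of $\Delta_i$, and $\mathcal B_i$ gives a basis of $e_iA/e_iJ_i$.

**Theorem** (Rodriguez Rasmussen). *Suppose that the monomial algebra $A$ is quasi-hereditary. Then:*

1. *$C$ and $B$ are subalgebras with $B\cap C=L$, and they form a Reedy decomposition $C\otimes_LB\cong A$.*
2. *$B$ is an exact Borel subalgebra.*
3. *$B$ is the only exact Borel subalgebra with a basis of paths.*
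4. *$C$ is a $\Delta$-subalgebra, and it is the only one with a basis of paths.*

## 3. Proof

### Step 1. The decomposition

Consider the right exact functors
$$F_i(M)=(e_iA/e_iJ_i)\otimes_AM\cong e_iM/e_iJ_iM .$$
The space $F_i(A)$ has basis $\mathcal B_i$. The space
$$F_i(\Delta_j)\cong e_iAe_j/(e_iJ_ie_j+e_iJ_je_j)$$
has basis $\mathcal B_i\cap\mathcal C_j$. For $i\ne j$ this set is empty, since a path has only one peak. For $i=j$, the equality $J_i\Delta_i=0$ gives
$$F_i(\Delta_i)\cong e_i\Delta_i\cong\operatorname{Hom}_A(Ae_i,\Delta_i)\cong\operatorname{End}_A(\Delta_i),$$
which is one-dimensional by (Q1). Thus $\dim F_i(\Delta_j)=\delta_{ij}$ and $\mathcal B_i\cap\mathcal C_i=\{e_i\}$.

If two paths each end at their peak, then so does their concatenation. Hence $B$ is a subalgebra containing $L$, and likewise so is $C$. A path in $\mathcal B_i$ starts at a vertex $\le i$. If it starts at $i$, then it lies in $\mathcal B_i\cap\mathcal C_i=\{e_i\}$. The same holds for the end vertex of a path in $\mathcal C_i$. This proves (R1), which implies $B\cap C=L$.

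Now take a filtration as in (Q2), and let $m_j$ be the number of its factors isomorphic to $\Delta_j$. By right exactness, $\dim F_i$ is subadditive on short exact sequences, so
$$|\mathcal B_i|=\dim F_i(A)\le\sum_j m_j\dim F_i(\Delta_j)=m_i .$$
Since $C\otimes_LB=\bigoplus_i Ce_i\otimes_k e_iB$, it follows that
$$\dim (C\otimes_LB)=\sum_i|\mathcal C_i|\,|\mathcal B_i|\le\sum_i m_i\dim\Delta_i=\dim A .$$

On the other hand, cutting a path at a visit to its peak $i$ writes it as $cb$ with $c\in\mathcal C_i$ and $b\in\mathcal B_i$. So the multiplication map $C\otimes_LB\to A$ is surjective. By the dimension inequality it is bijective. This proves (R2), and hence part 1.

### Step 2. $B$ is an exact Borel subalgebra

Let $D$ be any subalgebra spanned by paths. Since $1=\sum_i e_i\in D$ and the paths are linearly independent, $D$ contains every $e_i$. The nontrivial paths in $D$ span a nilpotent ideal $D_+$ with $D/D_+\cong k^n$. So the simple $D$-modules are the one-dimensional modules $S_i=De_i/D_+e_i$, condition (B3) holds, and
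$$A\otimes_DS_i\cong Ae_i/AD_+e_i. \tag{1}$$

Now take $D=B$. By (R1),
$$B_+e_i=\bigoplus_{j>i}e_jBe_i\subseteq J_ie_i. \tag{2}$$
The space $\operatorname{Ext}^1_B(S_i,S_j)$ is a quotient of $\operatorname{Hom}_B(B_+e_i,S_j)$, which vanishes unless $j>i$ by (2). This is (B4).

The map in (R2) is an isomorphism of right $B$-modules. Hence, as functors to vector spaces,
$$A\otimes_B-\;\cong\;C\otimes_L- .$$
As $L$ is semisimple, this gives (B1). It also gives
$$\dim (A\otimes_BS_i)=\dim Ce_i=|\mathcal C_i|=\dim\Delta_i .$$
By (1) and (2), the $A$-module $A\otimes_BS_i$ surjects onto $\Delta_i$. The dimensions agree, so (B2) holds. This proves part 2.

### Step 3. Uniqueness

Let $D$ be a subalgebra spanned by paths that satisfies (B1) and (B2). By (1), $A\otimes_DS_i$ is a quotient of $Ae_i$. Comparing tops shows that the only standard module it can be is $\Delta_i$. It is therefore annihilated by $J_i$, which means that $J_ie_i\subseteq AD_+e_i$. Together with (2), this gives
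$$B_+\subseteq AD_+ .$$

We show by induction on length that every path $b\in B$ lies in $D$. This holds for trivial paths. If $b$ is nontrivial, then $b\in AD_+$. This space is spanned by the nonzero products $qd$, where $q$ is a path and $d$ is a nontrivial path in $D$. These products are paths, so $b=qd$ for one of them. As a final segment of $b$, the path $q$ ends at its peak, so $q\in B$. It is shorter than $b$, so $q\in D$ by induction, and then $b\in D$. Thus $B\subseteq D$.

A composition series of the module ${}_DD$ has $\dim e_iD$ factors isomorphic to $S_i$. Applying $A\otimes_D-$ and using (B1) and (B2), we get
$$\dim A=\sum_i\dim(e_iD)\,\dim\Delta_i .$$
By Step 2, the same formula holds with $B$ in place of $D$. Since $e_iB\subseteq e_iD$ and $\dim\Delta_i>0$ for all $i$, we conclude that $D=B$. This proves part 3.

### Step 4. The $\Delta$-subalgebra

Steps 2 and 3 used quasi-heredity only through part 1. Passing to the monomial algebra $A^{\mathrm{op}}$ reverses all paths, which interchanges the roles of $B$ and $C$ and preserves part 1. So Steps 2 and 3 apply to $A^{\mathrm{op}}$. They show that $C^{\mathrm{op}}$ is the unique subalgebra of $A^{\mathrm{op}}$ that is spanned by paths and satisfies (B1)–(B4). This is part 4. $\blacksquare$

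The well-known quasi-heredity of $A^{\mathrm{op}}$ also follows. Condition (Q1) is equivalent to the symmetric statement $\mathcal B_i\cap\mathcal C_i=\{e_i\}$. The standard filtrations are obtained by inducing composition series of the indecomposable projective $C^{\mathrm{op}}$-modules.

## 4. Partial orders

The proof in the setting of [RR] is now complete. Suppose more generally that $\le$ is a partial order on the vertices, and define $J_i$ and $\Delta_i$ as before. Quasi-heredity then means, as usual, condition (Q1) together with

- **(Q2′)** each $J_ie_i$ has a filtration whose factors are modules $\Delta_h$ with $h>i$.

This implies (Q2). Sections 2 and 3 used that the order is total only to know that every path has a peak. By the following lemma, the theorem and its proof therefore hold verbatim for partial orders.

**Lemma.** *If (Q2′) holds, then the vertices visited by any path have a greatest element.*

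*Proof.* We use induction on the length, the case of trivial paths being clear. Let $p$ be a nontrivial path ending at $j$. Let $p'$ be $p$ without its last arrow, and let $i$ be the peak of $p'$. If $j\le i$, then $i$ is the peak of $p$.

Otherwise, let $q$ be a final segment of $p$ starting at $i$. It visits $j\not\le i$, so $q\in J_ie_i$. By (Q2′), the module $J_ie_i$ is generated by its subspaces $e_hJ_ie_i$ with $h>i$. So $q\in\sum_{h>i}Ae_hA$, which means that $q$ visits a vertex $h>i$. All vertices of $p'$ are $\le i$, so $h=j$. Hence $j$ is the peak of $p$. $\blacksquare$
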